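\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{On Critical Threshold Value for\\ Trade Robust Simple Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if no two winning coalitions of a simple game can be rearranged into two losing ones, then its critical threshold value is less than $2$, whatever the number of players. If the same holds for up to $k$ coalitions, the value is at most $1+O(\log^2k/k)$, and this is best possible up to the factor $\log^2 k$. This gives a dimension-free form of the characterization of weighted voting games due to Elgot, Chow, Taylor and Zwicker.
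\end{abstract}

\section{Introduction}

A \emph{simple game} $G=(N,v)$ consists of a set $N$ of $n$ players and a nondecreasing function $v:2^N\to\{0,1\}$ with $v(\varnothing)=0$ and $v(N)=1$. Coalitions of value $1$ are \emph{winning} and the others are \emph{losing}; we write $\W$ and $\Lo$ for these two families. For $p\in\R^N$ and $X\subseteq N$ put $p(X):=\sum_{i\in X}p_i$. The game is a \emph{weighted voting game} if for some $p\geq 0$ the winning coalitions are exactly those with $p(X)\geq1$.

Gvozdeva, Hemaspaandra and Slinko~\cite{GHS13} measure the failure of this property by the \emph{critical threshold value}
\[
\alpha(G):=\min_{p\in Q(\W)}\max_{L\in\Lo}p(L)\,,
\]
where $Q(\W)$ is the set of all $p\geq0$ with $p(W)\geq1$ for every $W\in\W$. The weighted voting games are the games with $\alpha<1$.

They also have a combinatorial description. A \emph{trade of length $m$} consists of winning coalitions $W_1,\dots,W_m$ and losing coalitions $L_1,\dots,L_m$, with repetitions allowed, such that every player lies in as many of the former as of the latter. A game is \emph{$k$-trade robust}, or \emph{$k$-asummable} in the language of threshold logic, if it has no trade of length at most $k$. A game is weighted if and only if it has no trade at all. This was proved by Elgot~\cite{El61} and Chow~\cite{Ch61}, and for simple games by Taylor and Zwicker~\cite{TZ92}; see~\cite{TZ99,FFK17} for the history. No fixed $k$ suffices here~\cite{TZ95}. The required length grows at least linearly with $n$ and is at most $(n+1)n^{n/2}$~\cite{GS11}; the upper bound was refined in~\cite{KM21}.

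We ask what the absence of \emph{short} trades says about $\alpha$. With no assumption, Pashkovich~\cite{Pa18} proved that $\alpha\leq n/4$, which is tight for even $n$ and was conjectured by Freixas and Kurz~\cite{FK14}. A first restriction is to forbid those trades of length two in which one player is exchanged for one player. The resulting games are called \emph{complete}. They satisfy $\alpha=O(\sqrt n\ln n)$~\cite{HKKPP20}, and $\alpha$ can still have order $\sqrt n$ for them~\cite{FK14}. Here is an example of this kind.

\begin{ex}\label{ex}
Let $s\geq3$ and take $s^2$ seniors and $s^2$ juniors. A coalition wins if it has at least $s$ members and contains a senior. This game is complete. By symmetry, some optimal $p$ gives weight $a$ to all seniors and weight $b$ to all juniors. Then $a+(s-1)b\geq1$, $(s-1)a\leq\alpha$ and $s^2b\leq\alpha$, so $\alpha\geq(s-1)/2$.
\end{ex}

The game in Example~\ref{ex} has a trade of length two: take two disjoint winning coalitions with one senior each, and separate the seniors from the juniors. Our first result shows that every game with $\alpha\geq2$ has such a trade.

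\begin{thm}\label{thm_two}
Every $2$-trade robust game has $\alpha<2$. More precisely, there are weights $p_i\in\{1,\frac12,\frac14,\dots\}$ such that $p(W)\geq1$ for all $W\in\W$ and $p(L)<2$ for all $L\in\Lo$.
\end{thm}

Forbidding longer trades drives the bound to $1$, uniformly in $n$. We determine the rate up to a logarithmic factor.

\begin{thm}\label{thm_k}
There is an absolute constant $C$ such that the following holds for all $k\geq2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $k$-trade robust game has $\alpha\leq1+C(\log k)^2/k$.
\item Some $k$-trade robust game with $O(k)$ players has $\alpha\geq1+1/(1000k)$.
\end{enumerate}
\end{thm}

So for $0<\eps\leq1$, every game with $\alpha\geq1+\eps$ has a trade of length $O(\eps^{-1}\log^2(2/\eps))$, and length of order $\eps^{-1}$ can be necessary. As far as we know, no bound on $\alpha$ independent of $n$ was available for any fixed $k$.

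The closest earlier work concerns large games. Being $2$-trade robust is equivalent to completeness of the desirability relation on coalitions (see~\cite{EH26}). Einy and Neyman~\cite{EN90} showed that this property characterizes weighted games among non-atomic games, under continuity assumptions. For finite games, Einy and Haimanko~\cite{EH26} recently studied the additive error
\[
\eps^*(G):=\min_{p\geq0,\;p(N)=1}\Bigl(\max_{L\in\Lo}p(L)-\min_{W\in\W}p(W)\Bigr)\,.
\]
They proved that $\eps^*\leq(\log_2d+2)/n_{\min}$ for a $2$-trade robust game with $d$ classes of equally desirable players, each of size at least $n_{\min}$. They also showed that the order $1/n_{\min}$ is attained with bounded $d$. Theorems~\ref{thm_two} and~\ref{thm_k} need no assumption on the classes. In addition, we remove $d$ from their bound, which gives the optimal order for any number of classes.

\begin{thm}\label{thm_classes}
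Every $2$-trade robust game has $\eps^*<2/n_{\min}$.
\end{thm}

The proofs borrow from several sources. The weights in Theorem~\ref{thm_two} come from Huffman's coding algorithm~\cite{Hu52}, with comparisons of coalitions in place of comparisons of probabilities, and we use the ordering of nodes known as the sibling property~\cite{Ga78}. Lemma~\ref{lem_round} adapts the iterated rounding of Karmarkar and Karp for bin packing~\cite{KK82}. The use of repeated midpoints in Theorem~\ref{thm_classes} comes from~\cite{EN90,EH26}; the new point there is the choice of which coalitions to average.

\section{Proofs}

We first build weights by merging players. The same construction then reduces Theorem~\ref{thm_k} to games whose losing coalitions are small, and for those games we round a dual solution. The lower bound comes last.

For disjoint coalitions $A$ and $B$ write $A\succeq B$ if $v(X\cup A)\geq v(X\cup B)$ for all $X\subseteq N\setminus(A\cup B)$. In a $2$-trade robust game, any two disjoint coalitions are comparable. Otherwise there are $X,Y$ outside $A\cup B$ such that $X\cup B$ and $Y\cup A$ win while $X\cup A$ and $Y\cup B$ lose, and this is a trade.

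On single players $\succeq$ is transitive in every simple game, and a game is complete exactly when any two players are comparable~\cite{TZ99}. In a complete game we list the players so that $1\succeq2\succeq\dots\succeq n$, and we call such a list \emph{sorted}. For a coalition $X$ put
\[
X(i):=|X\cap\{1,\dots,i\}|\,.
\]
The next two facts are standard for complete games (compare~\cite{FK14,FFK17}). We include the short arguments.

\begin{rem}\label{rem_sort}
If $p\in Q(\W)$, $i\succeq j$ and $p_i<p_j$, then exchanging $p_i$ and $p_j$ keeps $p$ in $Q(\W)$ and does not increase $\max_{L\in\Lo}p(L)$. Indeed, replacing $j$ by $i$ keeps a coalition winning, and replacing $i$ by $j$ keeps it losing. So we may always assume that $p_1\geq\dots\geq p_n$.
\end{rem}

\begin{lem}\label{lem_shift}
Let $W_1,\dots,W_m$ be winning and $L_1,\dots,L_m$ be losing coalitions of a complete game, and suppose that $\sum_jW_j(i)\leq\sum_jL_j(i)$ for all $i$. Then the game has a trade of length $m$. In particular, $m\geq 2$.
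\end{lem}
\begin{proof}
Among all such families, choose one for which the sum of the slacks in the $n$ inequalities is smallest. Let $w_i$ and $l_i$ be the numbers of its winning and of its losing coalitions that contain $i$.

Suppose that $w_h>l_h$ for some $h$, and take the first such $h$. Then $w_g<l_g$ for some $g<h$, and the slack is positive for $g\leq i<h$. If $w_h>w_g$, some $W_j$ contains $h$ but not $g$, and we replace $h$ by $g$ in it. Otherwise $l_g>w_g\geq w_h>l_h$, so some $L_j$ contains $g$ but not $h$, and we replace $g$ by $h$ in it. Either change lowers the slack by one for $g\leq i<h$ and leaves the other slacks unchanged, a contradiction.

Hence $w\leq l$, and deleting players from the losing coalitions gives a trade. There is no trade of length one.
\end{proof}

\subsection*{Merging players}

Let $G_0=G$ be $2$-trade robust. We define games $G_1,G_2,\dots$, each with a sorted list of players. The players of $G_s$ are the parts of a partition of $N$, and we call them \emph{blocs}. A set of blocs wins if its union wins in $G$, and we identify it with this union. A trade in $G_s$ is a trade in $G$, so $G_s$ is $k$-trade robust whenever $G$ is. In particular, $G_s$ is complete.

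To obtain $G_{s+1}$, remove the last two blocs from the list of $G_s$ and form their union $b$. Insert $b$ just ahead of the first remaining bloc $x$ with $b\succeq x$ in $G_{s+1}$, or at the end if there is no such bloc. Relations between the remaining blocs persist in $G_{s+1}$, so the new list is sorted. We call a bloc \emph{merged} if it has more than one member.

\begin{lem}\label{lem_merge}
Let $s\geq1$, and let $b$ be the bloc of $G_s$ that was formed last.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x$ is $b$ or stands behind $b$, and $y,z$ are two blocs other than $x$, then $y\cup z\succeq x$ in $G_s$.
\item The bloc $b$ stands ahead of all other merged blocs.
\end{enumerate}
\end{lem}
\begin{proof}
(i) This is clear if $y$ or $z$ stands ahead of $x$. Otherwise $y,z\neq b$. Then $y$ and $z$ stood ahead of both parts of $b$ in $G_{s-1}$, so $y\cup z\succeq b$. This settles the case $x=b$. Let $x\neq b$, and let $X$ be a set of blocs avoiding $b,x,y,z$. Since $b\succeq x$, we have
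\begin{gather*}
v(X\cup x)\leq v(X\cup b)\leq v(X\cup y\cup z)\,,\\
v(X\cup b\cup x)\leq v(X\cup y\cup z\cup x)\leq v(X\cup y\cup z\cup b)\,.
\end{gather*}
Together these give $y\cup z\succeq x$.

(ii) We use induction on $s$, the case $s=1$ being trivial. Let $b'$ be the bloc formed in the step before. It stood ahead of all other merged blocs of $G_{s-1}$. If $b'\subseteq b$, then $b$ is the only merged bloc of $G_s$. Otherwise $b\succeq b'$ by~(i) applied to $G_{s-1}$, so $b$ is inserted ahead of $b'$.
\end{proof}

Thus the merged blocs stand in the list from the youngest to the oldest, and an older one is never removed later than a younger one.

Weights $q$ on the blocs of $G_s$ extend to weights $\bar q\in\R^N$: undo the steps one by one, each time giving both parts of a bloc half of its weight. The map $q\mapsto\bar q$ is linear, and $\bar q(Y)=q(Y)$ for every set of blocs $Y$. The next lemma is the key point. It says that the error of passing to $G_s$ does not grow with $s$.

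\begin{lem}\label{lem_sandwich}
For every $s$ and every $X\subseteq N$ there are sets $X^-$ and $X^+$ of blocs of $G_s$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $v(X^-)\leq v(X)\leq v(X^+)$, and the three sets contain the same unmerged blocs.
\item Let $\delta>0$, and let $q$ be weights whose values on the merged blocs form, in the order of the list, a monotone sequence in $[0,\delta]$. Then $|q(X^\pm)-\bar q(X)|<\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $s$. For $s=0$ take $X^\pm=X$. Let $s\geq1$, and suppose that $G_s$ has $r\geq 1$ merged blocs. By Lemma~\ref{lem_merge}(ii), these were formed in the last $r$ steps. None of them has been removed, so they arise by pairing the last $2r$ blocs of $G_{s-r}$ consecutively. The pairs have the same order in both lists, and every merged bloc of $G_{s-r}$ belongs to a pair.

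Halving $q$ on the pairs gives weights $q'$ on $G_{s-r}$ with the same extension $\bar q$. On the merged blocs of $G_{s-r}$, the values of $q'$ form a monotone sequence in $[0,\delta/2]$. Let $Y$ be the upper set given by induction for $X$ in $G_{s-r}$. It does not depend on $q$, and $|q'(Y)-\bar q(X)|<\delta/2$.

Let $P_1,\dots,P_t$ be the pairs of which $Y$ contains exactly one bloc, listed from front to back. Obtain $X^+$ from $Y$ by adding the missing bloc of $P_j$ for odd $j$ and removing the present bloc of $P_j$ for even $j$. Each removed bloc is replaced by one standing ahead of it, so $v(X^+)\geq v(Y)\geq v(X)$. Moreover,
\[
q(X^+)-q'(Y)=\tfrac12\bigl(q(P_1)-q(P_2)+q(P_3)-\cdots\bigr)\,.
\]
An alternating sum of a monotone sequence in $[0,\delta]$ has absolute value at most $\delta$, so $|q(X^+)-\bar q(X)|<\delta$. The unmerged blocs of $G_s$ were never touched.

For $X^-$, start from the lower set given by induction, remove for odd $j$ and add for even $j$.
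\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_two}]
Let $G_s$ be the first game in the sequence in which no losing coalition has two blocs. In each earlier game some two blocs lose together, and hence so do the last two. Therefore every merged bloc of $G_s$ is losing. Give every bloc of $G_s$ weight $1$, let $p$ be the extension, and apply Lemma~\ref{lem_sandwich} with $\delta=1$.

If $L$ loses, then $L^-$ has at most one bloc, so $p(L)<2$. If $W$ wins and contains an unmerged bloc, then $p(W)\geq1$. If it contains none, then $W^+$ is a winning set of merged blocs. It therefore has at least two blocs, and $p(W)>1$.
\end{proof}

\subsection*{Longer trades}

We now stop the merging earlier and show that this changes $\alpha$ very little.

\begin{lem}\label{lem_reduce}
Let $G$ be $2$-trade robust and let $h\geq8$ be an integer. Let $G_s$ be the first game in the sequence in which no losing coalition has more than $4h$ blocs. Then $\alpha(G)\leq\alpha(G_s)+24/h$.
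\end{lem}
\begin{proof}
We may assume that $s\geq1$. The last $4h+1$ blocs of $G_{s-1}$ lose together, and they form $4h$ blocs of $G_s$. So the last $4h$ blocs of $G_s$ lose together.

Put $a:=\alpha(G_s)$, which is less than $2$ by Theorem~\ref{thm_two}. Let $q$ be optimal weights for $G_s$, nonincreasing along the list. Let $S$ consist of the last $2h$ blocs. The $2h$ blocs preceding them have total weight less than $2$, so every bloc in $S$ has weight less than $1/h$.

To apply Lemma~\ref{lem_sandwich} we need all merged blocs to be light, so we first move some weight to $S$. Let $b$ be the bloc formed last. Let $H$ be the set of blocs of weight more than $2/h$ that equal $b$ or stand behind it. Then $H\cap S=\varnothing$. By Lemma~\ref{lem_merge}(i), replacing a bloc of $H$ by two blocs of $S$ never turns a winning coalition into a losing one. Since $S$ loses, every set of at most $h$ blocs of $H$ loses, and so has weight less than $2$. It follows that $|H|<h$ and $q(H)<2$.

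Put $e_x:=q_x-2/h$ for $x\in H$ and $e_x:=0$ otherwise. Let $t:=e(H)<2$, and define
\[
q':=q-e+\frac{t}{2h}\,\chi_S\,,
\]
where $\chi_S$ is the characteristic vector of $S$.

Let $W$ be winning in $G_s$, and put $u:=|S\setminus W|$ and $j:=\lfloor u/2\rfloor\leq h$. Replace each of the $j$ heaviest blocs of $H\cap W$, or all of them if there are fewer, by two blocs of $S\setminus W$. The result still wins. Since $|H|<h$, its weight is at most $q(W)-\frac jh e(W)$. Hence $q(W)\geq1+\frac jhe(W)$, and
\[
q'(W)\geq1-\Bigl(1-\frac jh\Bigr)e(W)+t\Bigl(1-\frac u{2h}\Bigr)\geq1-t\Bigl(\frac u{2h}-\frac jh\Bigr)\geq1-\frac1h\,.
\]

Let $L$ be losing in $G_s$, and now put $u:=|S\cap L|$ and $j:=\lfloor u/2\rfloor$. Replacing up to $j$ pairs from $S\cap L$ by the heaviest blocs of $H\setminus L$ shows in the same way that $q(L)\leq a-\frac jhe(H\setminus L)$. Hence
\[
q'(L)\leq a+\Bigl(1-\frac jh\Bigr)e(H\setminus L)-t+\frac{tu}{2h}\leq a+t\Bigl(\frac u{2h}-\frac jh\Bigr)\leq a+\frac1h\,.
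\]

By Lemma~\ref{lem_merge}(ii), on the merged blocs $q-e$ equals $\min\{q,2/h\}$. This is a monotone sequence in $[0,2/h]$, while $\frac t{2h}\chi_S$ is a monotone sequence in $[0,1/h]$. Apply Lemma~\ref{lem_sandwich} to both, and let $p\geq 0$ be the extension of $q'$. We get $|q'(X^\pm)-p(X)|<3/h$ for all $X\subseteq N$. Thus $p(W)\geq1-4/h$ for all $W\in\W$ and $p(L)\leq a+4/h$ for all $L\in\Lo$. Finally,
\[
\alpha(G)\leq\frac{a+4/h}{1-4/h}\leq a+\frac{24}h\,.\qedhere
\]
\end{proof}

\begin{lem}\label{lem_round}
Let $k\geq2$, and let $G$ be a $k$-trade robust game in which every losing coalition has fewer than $k$ players. Then $\alpha(G)\leq1+O((\log k)^2/k)$.
\end{lem}
\begin{proof}
Assume that $\alpha>1$, and put $\ell:=\lceil\log_2k\rceil$. A player who wins alone lies in no losing coalition and can be given weight $1$ at no cost. We delete all such players, which does not change $\alpha$.

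Let $p$ be the weights from Theorem~\ref{thm_two}, arranged so that $p_1\geq\dots\geq p_n$. Let $\mathcal X$ consist of the losing and the minimal winning coalitions. Every $X\in\mathcal X$ has $|X|\leq k$ and $p(X)<3$.

\smallskip\noindent\emph{A coalition for measuring errors.}
For $0\leq j<\ell$ let $N_j$ be the set of players with $p_i=2^{-j}$, and let $N_\ell$ be the set of remaining players. Let $Z$ contain the first $\lceil2^j/\ell\rceil$ players of each $N_j$, or all of $N_j$ if it has fewer. Then $Z(i)\geq1$ for all $i\geq1$, and
\[
|Z|<2^{\ell+1}\,,\qquad p(Z)\leq\sum_{j=0}^{\ell}\Bigl(\frac1\ell+2^{-j}\Bigr)\leq4\,.
\]
Split $Z$ into singletons, and unite two parts as long as some two parts have total weight less than $1$. All parts remain losing, and in the end at most one has weight less than $1/2$. So $Z$ is a disjoint union of at most nine losing coalitions.

For $i\in N_j\setminus Z$ we have $1/Z(i)\leq\ell2^{-j}\leq\ell(p_i+1/k)$. For $i\in Z$ the numbers $Z(i)$ are $1,\dots,|Z|$. Therefore
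\begin{equation}\label{eq_harm}
\sum_{i\in X}\frac1{Z(i)}\leq(1+\ln|Z|)+4\ell\leq7\ell\qquad\text{for all }X\in\mathcal X\,.
\end{equation}

\smallskip\noindent\emph{A fractional trade.}
For a vector $y\geq0$ indexed by $\mathcal X$ put
\[
A_y(i):=\sum_{X\in\mathcal X\cap\W}y_XX(i)\,,\qquad B_y(i):=\sum_{X\in\Lo}y_XX(i)\,.
\]
Take an optimal dual solution of the linear program defining $\alpha$, and scale it by $k/2$. This gives $y\geq0$ with total $\alpha k/2$ on winning coalitions and total $k/2$ on losing coalitions, such that each player is covered at most as much by the former as by the latter. In particular, $B_y(i)-A_y(i)\geq0$ for all $i$.

\smallskip\noindent\emph{One round.}
Let $f:=y-\lfloor y\rfloor$ and $\mu:=\sum_Xf_X$. Put $x_i:=\sum_{X\ni i}f_X$ and $\sigma_i:=\sum_{j\leq i}x_j/Z(j)$, with $\sigma_0:=0$. By~\eqref{eq_harm} we have $\sigma_n\leq7\ell\mu$. \emph{Mark} an index $i\geq1$ if
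\[
\Bigl\lfloor\frac{\sigma_i}{56\ell}\Bigr\rfloor>\Bigl\lfloor\frac{\sigma_{i-1}}{56\ell}\Bigr\rfloor\,,
\]
or if $i\geq2$ and $\lfloor\log_2Z(i)\rfloor>\lfloor\log_2Z(i-1)\rfloor$. At most $\mu/8+\ell$ indices are marked. Let $I$ consist of $0$, $n$, the marked indices and their predecessors.

Consider the vectors $g\geq0$ that have the same two totals as $f$ and satisfy $A_g(i)=A_f(i)$ and $B_g(i)=B_f(i)$ for all $i\in I\setminus\{0\}$. They form a nonempty polytope given by at most $\mu/2+4\ell+4$ equations and nonnegativity. So we can choose a vertex $g$ with at most this many nonzero entries. Replace $y$ by $\lfloor y\rfloor+g$.

This preserves the two totals of $y$, and it preserves $B_y(i)-A_y(i)$ for $i\in I$. Let $c<i<c'$, where $c$ and $c'$ are consecutive in $I$. No index in $(c,c']$ is marked, so $\sigma_{c'}-\sigma_c<56\ell$ and $Z(j)\leq2Z(i)$ for $c<j\leq c'$. Both $A_f(i)$ and $A_g(i)$ lie between $A_f(c)$ and $A_f(c')$, and likewise for $B$. Hence $B_y(i)-A_y(i)$ changes by at most
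\[
\sum_{c<j\leq c'}x_j\leq2Z(i)(\sigma_{c'}-\sigma_c)\leq112\,\ell\,Z(i)\,.
\]

\smallskip\noindent\emph{Conclusion.}
After a round, the number of non-integer entries of $y$ is at most $\mu/2+4\ell+4$, and this number also bounds the next value of $\mu$. Initially $\mu\leq(\alpha+1)k/2<2^{\ell+1}$. So after $\ell+1$ rounds at most $8\ell+9$ entries are non-integer, and
\[
B_y(i)-A_y(i)\geq-112\,\ell(\ell+1)Z(i)\qquad\text{for all }i\,.
\]
Round $y$ down on winning coalitions and up on losing coalitions. Then add $112\ell(\ell+1)$ copies of each of the at most nine losing parts of $Z$. We obtain winning coalitions $W_1,\dots,W_a$ and losing coalitions $L_1,\dots,L_b$ with $\sum_jW_j(i)\leq\sum_jL_j(i)$ for all $i$, where
\[
a\geq\frac{\alpha k}2-E\,,\qquad b\leq\frac k2+E\,,\qquad E:=8\ell+9+1008\,\ell(\ell+1)\,.
\]
If $a\geq b$ and $b\leq k$, we can discard $a-b$ winning coalitions, and Lemma~\ref{lem_shift} gives a trade of length at most $k$. So $a<b$ or $b>k$. In the first case $\alpha<1+4E/k$. In the second case $E>k/2$, and the same bound follows from $\alpha<2$.
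\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_k}\textup{(i)}]
For $k\leq32$ use Theorem~\ref{thm_two}. Otherwise apply Lemma~\ref{lem_reduce} with $h=\lfloor(k-1)/4\rfloor$. The game $G_s$ is $k$-trade robust and its losing coalitions have fewer than $k$ blocs, so Lemma~\ref{lem_round} applies to it.
\end{proof}

\subsection*{Large classes}

Let $N_1,\dots,N_d$ be the classes of equally desirable players, from the strongest to the weakest. Put $m_t:=|N_1\cup\dots\cup N_t|$. We prove the stronger inequality
\begin{equation}\label{eq_classes}
\eps^*<\max_{1\leq t\leq d}\frac{t+1}{m_t}\,.
\end{equation}
It implies Theorem~\ref{thm_classes} because $m_t\geq t\,n_{\min}$.

\begin{proof}[Proof of Theorem~\ref{thm_classes}]
Let $X$ and $Y$ be coalitions, and list their symmetric difference in sorted order. Let $U$ consist of $X\cap Y$ and the first, third, \dots\ of the listed players. Let $D$ consist of $X\cap Y$ and the other listed players. Then
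\[
U(i)=\Bigl\lceil\frac{X(i)+Y(i)}2\Bigr\rceil\,,\qquad D(i)=\Bigl\lfloor\frac{X(i)+Y(i)}2\Bigr\rfloor\,,
\]
and $v(U)\geq v(D)$ by Lemma~\ref{lem_shift}. The pair $U,D$ is a rearrangement of $X,Y$. So $U$ wins if both $X$ and $Y$ win, and $D$ loses if both lose.

Now take $2^J$ winning coalitions. Order them lexicographically by the vector $(X(m_1),\dots,X(m_d))\bmod2$, pair them consecutively, and replace every pair by its coalition $U$. Repeat this until one winning coalition is left.

In a round with $2^j$ pairs, at most $\min\{2^j,2^t-1\}$ pairs differ in the parity of $X(m_t)$, since the first $t$ parities change at most $2^t-1$ times along the order. So the mean of $X(m_t)$ grows, over all rounds, by at most
\[
\sum_{j\geq0}\frac{\min\{2^j,2^t-1\}}{2^{j+1}}=\frac t2+1-2^{-t}\,.
\]
In the same way, $2^J$ losing coalitions yield a losing coalition whose count at $m_t$ falls below their mean by at most this amount.

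By the minimax theorem, there are convex combinations $w$ and $l$ of characteristic vectors of winning and of losing coalitions with $l_i-w_i\geq\eps^*$ for all $i$. If~\eqref{eq_classes} fails, then $\sum_{i\leq m_t}(l_i-w_i)\geq t+1$ for all $t$. Approximate $w$ and $l$ by means of $2^J$ coalitions, so that each of these $d$ sums changes by less than $2^{1-d}$. The procedure above then gives $W\in\W$ and $L\in\Lo$ with
\[
L(m_t)-W(m_t)>t+1-2^{1-d}-(t+2-2^{1-t})\geq-1\,.
\]
Thus $W(m_t)\leq L(m_t)$ for all $t$. Permuting players within classes does not change the game, so we may assume that $W$ and $L$ meet every class in an initial segment. Then $W(i)\leq L(i)$ for all $i$, which contradicts Lemma~\ref{lem_shift}.
\end{proof}

\subsection*{Tightness}

It remains to show that the rate $1/k$ cannot be improved. We modify a weighted game so that one small player is needed in one part of the game and useless in another. Only long trades can detect the conflict.

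\begin{proof}[Proof of Theorem~\ref{thm_k}\textup{(ii)}]
Let $m:=13k$ and $M:=4000k+1$. The game has the following players, each with a \emph{size}:
\begin{itemize}
\item one player $u$ of size $2$;
\item five \emph{ordinary} players of each integer size in $\{6m\}\cup[10m,12m]\cup[18m,20m]$;
\item \emph{special} players $y_i$ for $-M\leq i\leq M$, each of size $15m$.
\end{itemize}
The coalitions $\{y_i,y_j\}$ and $\{y_i,y_j,u\}$ with $i\neq j$ are \emph{exceptional}, and they win if and only if $i+j>0$. Any other coalition wins if and only if its total size exceeds $30m$. Non-exceptional subsets of an exceptional coalition lose, and non-exceptional supersets win. So this is a simple game with $O(k)$ players.

\smallskip\noindent\emph{The game is $k$-trade robust.}
Take any $2k$ coalitions. Let $J$ be the set of all $|i|$ such that $y_i$ lies in an exceptional one among them, so $|J|\leq4k$. Put
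\[
\rho(i):=\operatorname{sign}(i)\cdot|\{j\in J:0<j\leq|i|\}|\,,
\]
and change the size of $y_i$ to $15m+3\rho(i)-1$. Each size changes by at most $12k+1<m$. We claim that each of the $2k$ coalitions wins exactly when its new size exceeds $30m$. They then cannot form a trade.

If $|i|,|j|\in J$, then $i+j>0$ holds exactly when $\rho(i)+\rho(j)\geq1$. So the winning exceptional coalitions among ours have new size at least $30m+1$, and the losing ones have new size at most $30m$. Coalitions without special players keep their size. A set of ordinary players has size at most $12m$ or at least $16m$. So a coalition with one special player had size at most $27m+2$ or at least $31m$, and it stays on the same side of $30m$. A non-exceptional coalition with two or more special players wins and has new size more than $34m$. This proves the claim.

\smallskip\noindent\emph{The value of $\alpha$.}
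Let $p$ be optimal and put $\eta:=\max\{\alpha-1,0\}$. By symmetry, we may assume that all ordinary players of size $a$ have the same weight $x_a$.

For $1\leq i<M$, the coalition $\{y_{i+1},y_{-i}\}$ wins and $\{y_i,y_{-i},u\}$ loses. Hence $p_u\leq\eta+p_{y_{i+1}}-p_{y_i}$. Summing over $i$ and using $p_{y_M}\leq\alpha<2$ gives
\[
p_u\leq\eta+\frac2{M-1}\,.
\]

For $10m\leq a<12m$, two ordinary players of sizes $a$ and $30m-1-a$ win together with $u$. Two of sizes $a+1$ and $30m-1-a$ lose. Hence $x_{a+1}-x_a\leq\eta+p_u$, and
\[
x_{12m}-x_{10m}\leq2m(\eta+p_u)\,.
\]

On the other hand, $3x_{10m}\leq1+\eta$, $5x_{6m}\leq1+\eta$ and $2x_{12m}+x_{6m}+p_u\geq1$. Therefore
\[
x_{12m}-x_{10m}\geq\frac1{15}-\frac{\eta+p_u}2\,.
\]
The three displayed inequalities give
\[
\frac1{15}\leq(4m+1)\Bigl(\eta+\frac1{M-1}\Bigr)\leq53k\Bigl(\eta+\frac1{4000k}\Bigr)\,,
\]
and so $\eta\geq1/(1000k)$.
\end{proof}

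\section{Open Questions}

We do not know the supremum of $\alpha$ over all $2$-trade robust games. By Theorems~\ref{thm_two} and~\ref{thm_k} it lies in $(1,2]$.

The factor $(\log k)^2$ in Theorem~\ref{thm_k} arises only in Lemma~\ref{lem_round}, as it does in the bin packing bound of~\cite{KK82}. For bin packing, the additive gap was later reduced to a single logarithm~\cite{HR17}, and a recent preprint shows that it is unbounded~\cite{OA26}. Can the bound in Theorem~\ref{thm_k}(i) be lowered to $1+O(\log k/k)$, and does $1+O(1/k)$ fail?

\end{document}
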